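\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hess}{\mathrm{hess}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\p}{\partial}
\newcommand{\ccHH}{{\mathsf{HH}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Frobenius property of orbifold Hochschild cohomology]{Frobenius property of Hochschild cohomology for polynomials with non--abelian symmetries}
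\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group of rescalings and permutations preserving $f=x_1^n+\dots+x_N^n$. We give a short proof of the theorem of Basalaev and Ionov that $\ccHH^*(\CC[\bx]\rtimes G,f)$ is a $\ZZ/2\ZZ$--commutative Frobenius algebra, and we show that the exact hypothesis for its pairing to be non--degenerate is $\det(G)\subseteq\{\pm1\}$. The proof finds the product of two inverse sectors from one connecting homomorphism. It applies to any polynomial with a single critical point at the origin and any finite group of its linear symmetries.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mirror symmetry calls for a Frobenius algebra attached to an isolated singularity $f$ with a finite symmetry group $G$. When $G$ is trivial, this is the Jacobian algebra with the residue pairing. In general one takes the Hochschild cohomology $\ccHH^*(\CC[\bx]\rtimes G,f)$ of the curved crossed product. It is the invariant part of a $G$--graded algebra whose $u$--th sector is the Jacobian algebra of $f^u:=f|_{\Fix(u)}$. The difficulty is to show that the residue pairings of the sectors are compatible with the $\cup$--product.

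\subsection*{Diagonal groups}
For diagonal $G$, products on the sum of the sectors were first constructed directly, in \cite{K03,K09,BTW}. Shklyarov \cite{S20} expressed the $\cup$--product through difference derivatives and a Clifford algebra. Lee \cite{L} recovered this expression from matrix factorizations. For invertible polynomials, Basalaev--Takahashi \cite{BT} and He--Li--Li \cite{HLL} evaluated the product of inverse sectors as a Hessian type determinant, using the classification of such polynomials.

\subsection*{Non-abelian groups}
Let $f=x_1^n+\dots+x_N^n$ with $n\ge2$, and let $G$ be a subgroup of $G_f=S_N\ltimes(\ZZ/n\ZZ)^N$. The main theorem of Basalaev and Ionov \cite{BI} states that $\ccHH^*(\CC[\bx]\rtimes G,f)$ is a $\ZZ/2\ZZ$--commutative Frobenius algebra if the diagonal part $G^d$ of $G$ lies in $\SL_N(\CC)$. They decompose group elements into cycles, derive a multiplication table from Shklyarov's formula, and check the Frobenius property case by case.

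There is also a categorical approach to statements of this kind. One identifies the Hochschild cohomology of the curved algebra with that of the category of matrix factorizations, describes the latter by the diagonal kernel \cite{PV}, and applies Serre duality for matrix factorizations \cite{DM12}. Compare \cite[Proposition~3.7]{T} for Calabi--Yau dg algebras. Each of these three steps is a substantial theorem.

\subsection*{In this paper}
We work with Hochschild cochains and cut out $\Fix(u)$ one coordinate at a time. The long exact sequences give a connecting homomorphism $\delta$, which is easy to evaluate both in the $u$--th sector and in the identity sector. Since $\delta$ commutes with the $\cup$--product, the two evaluations give
\[
\xi_u\cup\xi_{u^{-1}}=\frac{(-1)^{d(d-1)/2}}{(\lambda_1-1)\cdots(\lambda_d-1)}\,\lfloor\det(a_{ij})\rfloor,
\qquad\text{where}\quad \frac{\p f}{\p y_i}=\sum_{j=1}^d a_{ij}y_j .
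\]
Here $y_1,\dots,y_d$ are the eigencoordinates of $u$ with eigenvalues $\lambda_i\ne1$, and $\xi_u$ generates the $u$--th sector. The transformation law for residues turns this formula into the Frobenius property. We need no cycle decompositions, no Clifford calculus and no matrix factorizations. The inputs are the Hochschild--Kostant--Rosenberg theorem for a polynomial ring, the textbook properties of residues, and two formal facts about arbitrary curved algebras that are also used in \cite{BI}.

The hypothesis of \cite{BI} needs a correction. The proof there uses $\det g=1$ for every $(\sigma,g)\in G$. This follows from $G^d\subseteq\SL_N(\CC)$ when $G$ is generated by its permutations and its diagonal elements. If one assumes only that the \emph{subgroup} of diagonal elements lies in $\SL_N(\CC)$, the statement is false (Section~\ref{section: counterexample}). Theorem~\ref{theorem: main} assumes $\det u=\pm1$ for all $u\in G$. This includes the intended case, and it is also necessary for the pairing to be non--degenerate.

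The additive description of the sectors is known \cite{CT,S20}, and the formula above extends those of \cite{BT,HLL,BI}. The insertion operators go back to \cite{G63}. Passing to a quotient by elements that act null--homotopically is a device used in \cite{DM13}, and the determinant comes from the classical comparison of two Koszul complexes (cf.\ \cite{W}). Our contribution is to combine these into a computation of the product.

Sections~\ref{section: notations} and~\ref{section: HH} collect the standard material. The two evaluations of $\delta$ occupy Sections~\ref{section: phase space} and~\ref{section: product}. The theorem is deduced in Section~\ref{section: invariants}, and examples follow in Section~\ref{section: examples}.

\section{Preliminary notations}\label{section: notations}

Put $R:=\CC[\bx]=\CC[x_1,\dots,x_N]$. Let $f\in R$ be any polynomial whose only critical point is the origin. Let $G$ be a finite group of linear substitutions of the variables that preserve $f$. Determinants and eigenvalues of its elements refer to the action on linear forms. We write $\Jac(f):=R/(\p f/\p x_1,\dots,\p f/\p x_N)$, and $\lfloor\phi\rfloor$ for the class of a polynomial in a Jacobian algebra.

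\subsection{Fixed loci}\label{section: fixed loci}
Given $u\in G$, choose linear coordinates $y_1,\dots,y_N$ such that
\[
u(y_i)=\lambda_iy_i,\qquad \lambda_1,\dots,\lambda_d\ne1,\qquad \lambda_{d+1}=\dots=\lambda_N=1,
\]
and such that $d\by:=dy_1\wedge\dots\wedge dy_N$ equals $d\bx$. We use the same coordinates for $u^{-1}$. Set $\p_i:=\p/\p y_i$ and
\[
R_k:=R/(y_1,\dots,y_k),\qquad 0\le k\le d.
\]
Thus $R_0=R$, and $R_d$ is the ring of functions on $\Fix(u)$. Let $f^u\in R_d$ be the image of $f$.

We have $u(\p_if)=\lambda_i^{-1}\p_if$, while $u$ acts trivially on $R_d$. So $\p_if$ vanishes in $R_d$ for $i\le d$, and we can write
\begin{equation}\label{eq: a}
\p_if=\sum_{j=1}^da_{ij}y_j,\qquad a_{ij}\in R,\quad 1\le i\le d.
\end{equation}
In particular, the origin is the only critical point of $f^u$. If $d=N$, then $\Jac(f^u)=\CC$.

\subsection{Residues}
Let $g_1,\dots,g_N\in R$ have the origin as their only common zero. The Grothendieck residue at the origin has the following properties \cite[Chapter~5, \S1]{GH}.
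\begin{itemize}
\item \emph{Local duality.} The form $\Res[\phi\psi\,d\bx/(g_1,\dots,g_N)]$ in $\phi,\psi$ is well defined and non--degenerate on $R/(g_1,\dots,g_N)$.
\item \emph{Transformation law.} If $h_i=\sum_jm_{ij}g_j$ is another such sequence, then
\[
\Res[\phi\det(m_{ij})\,d\bx/(h_1,\dots,h_N)]=\Res[\phi\,d\bx/(g_1,\dots,g_N)].
\]
\end{itemize}
Put $\Res_f(\phi):=\Res[\phi\,d\bx/(\p f/\p x_1,\dots,\p f/\p x_N)]$. Define $\Res_{f^u}$ in the same way using $y_{d+1},\dots,y_N$; for $d=N$ it is the identity of $\CC$.

A linear change of coordinates with matrix $L$ multiplies $\Res_f$ by $(\det L)^2$. One factor comes from the volume form and the other from the transformation law. Hence $\Res_f$ may be computed in the coordinates $\by$. Taking the coordinates $v(x_i)$, we also get
\begin{equation}\label{eq: residue and G}
\Res_f(v(\phi))=(\det v)^{-2}\Res_f(\phi),\qquad v\in G.
\end{equation}

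The sequence $(\p_1f,\dots,\p_Nf)$ is obtained from $(y_1,\dots,y_d,\p_{d+1}f^u,\dots,\p_Nf^u)$ by a block triangular matrix whose diagonal blocks are $(a_{ij})$ and the identity. The transformation law and Cauchy's formula in $y_1,\dots,y_d$ give
\begin{equation}\label{eq: residue and a}
\Res_f\big(\phi\det(a_{ij})\big)=\Res_{f^u}\big(\phi|_{\Fix(u)}\big).
\end{equation}

\section{Hochschild cochains and the Koszul complex}\label{section: HH}

\subsection{Cochains}
For an $R$--module $M$ and $v\in G$, let $Mv$ be the bimodule with $r\cdot mv\cdot s=r\,v(s)\,mv$. For $v=\id$ we write just $M$. Put
\[
C(Mv):=\bigoplus_{p\ge0}\Hom_\CC(R^{\otimes p},Mv).
\]
The Hochschild differential $b$ and the insertion $\iota_r$ of $r\in R$ act on a $p$--cochain by
\begin{align*}
(bc)(r_1,\dots,r_{p+1})&=r_1c(r_2,\dots,r_{p+1})+\sum_{i=1}^p(-1)^ic(\dots,r_ir_{i+1},\dots)\\
&\qquad+(-1)^{p+1}c(r_1,\dots,r_p)r_{p+1},\\
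(\iota_rc)(r_1,\dots,r_{p-1})&=\sum_{i=0}^{p-1}(-1)^ic(r_1,\dots,r_i,r,r_{i+1},\dots,r_{p-1}).
\end{align*}
The insertions anticommute. Moreover $(b\iota_r+\iota_rb)c=rc-cr$, all other terms cancelling in pairs. Since $v(f)=f$, the operator $D:=b-\iota_f$ has square zero, and
\begin{equation}\label{eq: homotopy}
D\iota_r+\iota_rD=r-v(r)\qquad\text{on } C(Mv).
\end{equation}
Denote by $H(Mv)$ the $\ZZ/2\ZZ$--graded cohomology of $D$. The complex $C(Mv)$ is an exact functor of $M$.

The product $\cup\colon C(Mv)\otimes C(Rw)\to C(Mvw)$ is
\[
(c\cup c')(r_1,\dots,r_{p+q})=c(r_1,\dots,r_p)\cdot c'(r_{p+1},\dots,r_{p+q}),
\]
where $mv\cdot rw=v(r)m\,vw$. It is natural in $M$. Both $b$ and $\iota_r$ satisfy the graded Leibniz rule, hence so does $D$. We obtain an associative algebra
\[
\A'_{f,G}:=\bigoplus_{u\in G}\A'_u,\qquad \A'_u:=H(Ru).
\]
The group $G$ acts on $R\rtimes G=\bigoplus_uRu$ by conjugation. It therefore acts on $\A'_{f,G}$ by algebra automorphisms $c\mapsto v\circ c\circ v^{-1}$, and $v(\A'_u)=\A'_{vuv^{-1}}$.

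These are the definitions of \cite[Section~2]{S20}, up to multiplying $p$--cochains by $(-1)^{p(p-1)/2}$. We quote two facts proved there for any algebra with a finite group action and an invariant central element.

\begin{proposition}[{\cite[Section~2.2]{S20}}]\label{prop: formal}
The algebra $\ccHH^*(R\rtimes G,f)$ is $\ZZ/2\ZZ$--commutative, and it is isomorphic to $(\A'_{f,G})^G$ as a $\ZZ/2\ZZ$--graded algebra.
\end{proposition}

\subsection{Untwisted coefficients}
For $I=\{i_1<\dots<i_p\}$ put $\p_I:=\p_{i_1}\cup\dots\cup\p_{i_p}$, with $\p_\emptyset=1$. We have $b\p_i=0$ and $D\p_i=-\p_if$. By the Leibniz rule,
\[
K(M):=\bigoplus_{I\subseteq\{1,\dots,N\}}M\p_I\ \subseteq\ C(M)
\]
is a subcomplex, namely the Koszul complex of $-\p_1f,\dots,-\p_Nf$ on $M$.

\begin{lemma}\label{lemma: HKR}
The inclusion $K(M)\subseteq C(M)$ is a quasi--isomorphism for $D$. In particular, $\A'_\id=\Jac(f)$, represented by $0$--cochains, and
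\begin{equation}\label{eq: HRd}
H(R_d)=\bigoplus_{I\subseteq\{1,\dots,d\}}\Jac(f^u)\,\p_I .
\end{equation}
\end{lemma}
\begin{proof}
For the differential $b$, the first assertion is the Hochschild--Kostant--Rosenberg theorem \cite{HKR} for a polynomial ring. So $C(M)/K(M)$ is $b$--acyclic. Let $c$ be a $D$--cocycle of this quotient, with highest component $c_p$. Then $bc_p=0$, so $c_p=be$, and $c-De$ has components only in degrees below $p$. By induction $c$ is $D$--exact.

In $R_d$ the first $d$ derivatives of $f$ are zero. The others are the derivatives of $f^u$, whose Koszul complex resolves $\Jac(f^u)$ because the critical point is isolated. This gives Eq.~\eqref{eq: HRd}. The case $u=\id$ gives $\A'_\id$.
\end{proof}

\section{The phase space}\label{section: phase space}

Fix $u\in G$ and keep the notation of Section~\ref{section: fixed loci}. We use three maps.

\emph{Restriction.} Since $u$ acts trivially on $R_d$, the bimodules $R_du$, $R_du^{-1}$ and $R_d$ coincide. Restricting the values of cochains to $\Fix(u)$ defines
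\[
\rho\colon\A'_{u^{\pm1}}\to H(R_d).
\]

\emph{Top coefficient.} By Eq.~\eqref{eq: homotopy}, insertions anticommute with $D$ on $C(R_d)$. So $\tau:=\iota_{y_d}\cdots\iota_{y_1}$ acts on $H(R_d)$. In terms of Eq.~\eqref{eq: HRd} it is the map
\[
\tau\colon H(R_d)\to\Jac(f^u)\subseteq H(R_d),\qquad \sum_I\lfloor\phi_I\rfloor\p_I\mapsto\lfloor\phi_{\{1,\dots,d\}}\rfloor .
\]

\emph{Connecting homomorphism.} For $v\in G$ and $1\le k\le d$, the exact sequence
\begin{equation}\label{eq: ses}
0\to R_{k-1}v\xrightarrow{\ y_k\ }R_{k-1}v\to R_kv\to0
\end{equation}
gives $\delta_k\colon H(R_kv)\to H(R_{k-1}v)$. Explicitly, one lifts a cocycle, applies $D$ and divides by $y_k$. Put
\[
\delta^v:=\delta_1\cdots\delta_d\colon H(R_dv)\to\A'_v .
\]

\begin{proposition}\label{prop: sector}
The $R$--linear map $\tau\rho\colon\A'_u\to\Jac(f^u)$ is bijective, and
\begin{equation}\label{eq: twisted delta}
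\delta^u(\tau\rho(\alpha))=(1-\lambda_1)\cdots(1-\lambda_d)\,\alpha,\qquad\alpha\in\A'_u .
\end{equation}
\end{proposition}
\begin{proof}
Let $c\in C(R_{k-1}u)$ be a cocycle. Eq.~\eqref{eq: homotopy} reads $D(\iota_{y_k}c)=(1-\lambda_k)y_kc$. Hence $\iota_{y_k}c$ is a cocycle modulo $y_k$, and
\[
\delta_k[\iota_{y_k}c]=(1-\lambda_k)[c].
\]
Applying this for $k=1,\dots,d$ gives Eq.~\eqref{eq: twisted delta}. As no $\lambda_k$ with $k\le d$ equals $1$, the map $\tau\rho$ is injective.

The same identity shows that $\delta_k$ is surjective. So the long exact sequence of \eqref{eq: ses} reduces to
\[
0\to H(R_{k-1}u)\to H(R_ku)\to H(R_{k-1}u)\to0 .
\]
Therefore $2^d\dim\A'_u=\dim H(R_d)=2^d\dim\Jac(f^u)$, and $\tau\rho$ is bijective.
\end{proof}

Define $\xi_u\in\A'_u$ by $\tau\rho(\xi_u)=1$. Then $\A'_u=\Jac(f^u)\xi_u$, and this sector has parity $d$. The same applies to $u^{-1}$.

\section{Products of the inverse sectors}\label{section: product}

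\begin{proposition}\label{prop: product}
For all $\phi,\psi\in R$ the following holds in $\A'_\id=\Jac(f)$:
\[
\lfloor\phi\rfloor\xi_u\cup\lfloor\psi\rfloor\xi_{u^{-1}}=\kappa_u\,\lfloor\phi\psi\det(a_{ij})\rfloor,
\qquad \kappa_u:=\frac{(-1)^{d(d-1)/2}}{(\lambda_1-1)\cdots(\lambda_d-1)} .
\]
\end{proposition}

The proof rests on the evaluation of $\delta$ in the identity sector.

\begin{lemma}\label{lemma: untwisted delta}
If $\gamma\in H(R_d)$ and $\tau(\gamma)=\lfloor\phi\rfloor$ with $\phi\in R$, then
\[
\delta^{\id}(\gamma)=(-1)^{d(d+1)/2}\lfloor\phi\det(a_{ij})\rfloor .
\]
\end{lemma}
\begin{proof}
Identify the $R$--module $\Lambda:=\bigoplus_{I\subseteq\{1,\dots,d\}}R\p_I$ with the exterior algebra on $\p_1,\dots,\p_d$. Let $A_j$ be the contraction of $\Lambda$ with $A_j(\p_i)=a_{ij}$. The $A_j$ anticommute and have square zero. By Eq.~\eqref{eq: a} we have $D=-\sum_jy_jA_j$ on $\Lambda$.

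By Eq.~\eqref{eq: HRd}, the class $\gamma$ is represented by the reduction of some $\omega\in\Lambda$ with top coefficient $\phi$. For $1\le k\le d$,
\[
D(A_{k+1}\cdots A_d\,\omega)\equiv-y_k\,A_kA_{k+1}\cdots A_d\,\omega\mod(y_1,\dots,y_{k-1}).
\]
Thus $\delta_k[A_{k+1}\cdots A_d\,\omega]=-[A_k\cdots A_d\,\omega]$, and so $\delta^\id(\gamma)=(-1)^d[A_1\cdots A_d\,\omega]$. Finally $A_d\cdots A_1\omega=\phi\det(a_{ij})$, and reversing the order of the $A_j$ contributes $(-1)^{d(d-1)/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: product}]
Put $\beta:=\lfloor\psi\rfloor\xi_{u^{-1}}$. Right multiplication by a cocycle representing $\beta$ is a chain map $C(Mu)\to C(M)$, natural in $M$. It therefore commutes with the connecting homomorphisms of \eqref{eq: ses}. For $M=R_d$ it sends the class of the $0$--cochain $\phi$ to $\phi\,\rho(\beta)$, because $u$ acts trivially on $R_d$. By Eq.~\eqref{eq: twisted delta},
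\[
(1-\lambda_1)\cdots(1-\lambda_d)\,\lfloor\phi\rfloor\xi_u\cup\beta=\delta^u(\lfloor\phi\rfloor)\cup\beta=\delta^\id(\phi\,\rho(\beta)).
\]
Since $\tau(\phi\,\rho(\beta))=\lfloor\phi\psi\rfloor$, Lemma~\ref{lemma: untwisted delta} gives the result.
\end{proof}

\subsection{Pairing}
For $\alpha,\beta\in\A'_{f,G}$, let $(\alpha\cup\beta)_\id$ be the component of the product in $\A'_\id$, and set
\[
\eta_{f,G}(\alpha,\beta):=\Res_f\big((\alpha\cup\beta)_\id\big).
\]

\begin{corollary}\label{cor: pairing}
The form $\eta_{f,G}$ is even and non--degenerate, and it satisfies $\eta_{f,G}(\alpha\cup\beta,\gamma)=\eta_{f,G}(\alpha,\beta\cup\gamma)$. It pairs $\A'_u$ only with $\A'_{u^{-1}}$, and
\begin{equation}\label{eq: pairing}
\eta_{f,G}\big(\lfloor\phi\rfloor\xi_u,\lfloor\psi\rfloor\xi_{u^{-1}}\big)=\kappa_u\Res_{f^u}(\phi\psi).
\end{equation}
\end{corollary}
\begin{proof}
Eq.~\eqref{eq: pairing} is Proposition~\ref{prop: product} combined with Eq.~\eqref{eq: residue and a}. Non--degeneracy follows from local duality for each $f^u$. The other assertions hold because $\cup$ is associative and $G$--graded, and $\A'_\id$ is even.
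\end{proof}

\begin{remark}
In \cite{BI} the pairing is defined sector by sector, as a multiple of $\Res_{f^u}$. The scalar in a twisted sector depends on the scaling of the generators. In the identity sector the normalization is $\eta_{f,G}(1,\hess f)=(n-1)^N$, which is that of $\Res_f$. A Frobenius pairing is determined by its values $\eta_{f,G}(1,-)$, so the pairing above is the one in the theorem of \cite{BI}.
\end{remark}

\section{The $G$--invariants of $\A'_{f,G}$}\label{section: invariants}

\begin{theorem}\label{theorem: main}
Let $f$ and $G$ be as in Section~\ref{section: notations}. If $\det v=\pm1$ for all $v\in G$, then $\ccHH^*(\CC[\bx]\rtimes G,f)$ is a $\ZZ/2\ZZ$--commutative Frobenius algebra, with the even $\ZZ/2\ZZ$--symmetric pairing $\eta_{f,G}$. For every other $G$, the form $\eta_{f,G}$ is identically zero on this algebra.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop: formal} the algebra is $(\A'_{f,G})^G$ and is $\ZZ/2\ZZ$--commutative. Hence $\eta_{f,G}$ is $\ZZ/2\ZZ$--symmetric on it. The algebra is finite--dimensional by Proposition~\ref{prop: sector}. In view of Corollary~\ref{cor: pairing}, only the non--degeneracy of the restricted form is in question.

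The group acts by algebra automorphisms, and on $\A'_\id=\Jac(f)$ it acts by substitution. So Eq.~\eqref{eq: residue and G} gives
\[
\eta_{f,G}(v\alpha,v\beta)=(\det v)^{-2}\,\eta_{f,G}(\alpha,\beta).
\]
If $(\det v)^2\ne1$ for some $v$, the form vanishes on invariants. Otherwise it is $G$--invariant. Given an invariant $\alpha\ne0$, choose $\beta\in\A'_{f,G}$ with $\eta_{f,G}(\alpha,\beta)\ne0$. Then $\sum_vv\beta$ is invariant, and
\[
\eta_{f,G}\Big(\alpha,\sum_{v\in G}v\beta\Big)=|G|\,\eta_{f,G}(\alpha,\beta)\ne0 .\qedhere
\]
\end{proof}

\begin{corollary}[Basalaev--Ionov]
Let $f=x_1^n+\dots+x_N^n$, and let $G\subseteq G_f$ be such that $g\in\SL_N(\CC)$ for all $(\sigma,g)\in G$. Then $\ccHH^*(\CC[\bx]\rtimes G,f)$ is a $\ZZ/2\ZZ$--commutative Frobenius algebra with the pairing $\eta_{f,G}$.
\end{corollary}
\begin{proof}
We have $\det(\sigma,g)=\sgn(\sigma)\det g=\pm1$.
\end{proof}

\section{Examples}\label{section: examples}

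\subsection{Example 1}
Let $f=x_1^n+\dots+x_N^n$. Suppose that $u$ multiplies $x_1$ by an $n$--th root of unity $\zeta\ne1$ and fixes the other variables. Then $d=1$ and $a_{11}=nx_1^{n-2}$, so
\[
\xi_u\cup\xi_{u^{-1}}=\frac{n}{\zeta-1}\lfloor x_1^{n-2}\rfloor .
\]
For the transposition $u=(1,2)$ take $y_1=(x_1-x_2)/2$ and $y_2=x_1+x_2$. Then $\p_1f=n(x_1^{n-1}-x_2^{n-1})$ and $\kappa_u=-1/2$, so
\[
\xi_u\cup\xi_u=-n\sum_{i+j=n-2}\lfloor x_1^ix_2^j\rfloor .
\]
Both values agree with \cite{BI}.

For a general $u=(\sigma,g)$, the constant in Eq.~\eqref{eq: pairing} is read off from the characteristic polynomial. A cycle of $\sigma$ of length $\ell$, along which the entries of $g$ have product $z$, contributes the factor $t^\ell-z$. Its contribution to $(1-\lambda_1)\cdots(1-\lambda_d)$ is therefore $\ell$ if $z=1$, and $1-z$ otherwise.

\subsection{Example 2}\label{section: counterexample}
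This example shows that a condition on the diagonal subgroup alone does not suffice. Let $f=x_1^6+x_2^6+x_3^6$, let $\zeta$ be a primitive cube root of unity, and let $G\subset G_f$ be generated by
\[
u\colon\quad x_1\mapsto\zeta x_2,\qquad x_2\mapsto x_3,\qquad x_3\mapsto x_1 .
\]
Then $u^3=\zeta\cdot\id$. So $G$ has order $9$, and its diagonal subgroup $\langle u^3\rangle$ lies in $\SL_3(\CC)$. The eigenvalues of $u$ are primitive ninth roots of unity, so every $v\ne\id$ in $G$ has $\Fix(v)=0$. By Proposition~\ref{prop: sector}, the variables $x_i$ annihilate all twisted sectors.

The degrees occurring in $\Jac(f)^G$ are divisible by $3$. The top degree $12$ of $\Jac(f)$ does not occur, because $u$ multiplies $(x_1x_2x_3)^4$ by $\zeta$. Hence the invariants of degree $9$ annihilate the hyperplane of $(\A'_{f,G})^G$ spanned by the twisted invariants and the elements of positive degree in $\Jac(f)^G$. Two independent invariants of degree $9$ are $\lfloor x_1^3x_2^3x_3^3\rfloor$ and $(1+u+u^2)\lfloor x_1^4x_2^4x_3\rfloor$.

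In a Frobenius algebra the annihilator of a hyperplane is orthogonal to that hyperplane, so it has dimension at most one. Thus $\ccHH^*(\CC[\bx]\rtimes G,f)$ is not a Frobenius algebra for any pairing.

\end{document}
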